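\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Scattering theory of the $p$-form Laplacian on Ricci-flat manifolds with conic ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$-dimensional manifolds whose ends are Ricci-flat and asymptotic to a cone. We assume no warped product structure, no analyticity at infinity and no rate of convergence to the cone. We show that the Einstein equation forces the metric to extend holomorphically in the radial variable to sectors of arbitrarily large angle. As a consequence the resolvent of the Laplacian on $p$-forms continues meromorphically to the whole logarithmic cover of the punctured plane, and every sector contains $O(R^n)$ resonances of modulus between $1$ and $R$. For short range ends the generalized eigenforms and the scattering matrix continue as well. The resolvent theorem covers every complete Ricci-flat manifold with Euclidean volume growth and quadratic curvature decay. It also holds for scalar-flat K\"ahler ALE spaces and for minimal submanifolds with a regular tangent cone at infinity.
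\end{abstract}

\section{Introduction}

On a non-compact manifold the role of eigenvalues is taken over by resonances, the poles of the resolvent after continuation through the continuous spectrum. Whether such a continuation exists depends on the geometry of the ends. It is classical for hyperbolic cusps and cylindrical ends, and it is well understood for asymptotically hyperbolic ends \cite{MM,Gu}. Hunsicker, Roidos and Strohmaier \cite{HRS} treated the $p$-form Laplacian for the warped product cusps $dx^2+x^{-2a}h$, $a>0$. They continued the resolvent and the scattering matrix to the logarithmic cover $\Lambda$ of $\mathbb{C}\setminus\{0\}$. At the end of their paper they point to manifolds that look like cones at infinity, and to asymptotically Euclidean manifolds, as further cases where this kind of analytic structure is expected.

The conic ends that arise in geometry are rarely warped products. The main examples are Ricci-flat: ALE gravitational instantons \cite{Kr}, asymptotically conical Calabi--Yau manifolds \cite{CH}, and their analogues with exceptional holonomy. In this paper we prove that on all of them the resolvent continues to the whole of $\Lambda$.

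Let $n\ge3$ and let $(Y,h)$ be a closed Riemannian manifold of dimension $n-1$. Put
$$g_0=dr^2+r^2h,\qquad t=\log r,\qquad \hat g_0=r^{-2}g_0=dt^2+h .$$
We say that a tensor on $(r_0,\infty)\times Y$ is $o(1)$ if it tends to zero as $r\to\infty$ together with all its derivatives, taken and measured with respect to $\hat g_0$. A connected complete manifold $(M,g)$ is \emph{asymptotically conic} if the complement of a compact set is identified with $(r_0,\infty)\times Y$ in such a way that
\begin{equation}\label{AC}
r^{-2}g-\hat g_0=o(1).
\end{equation}
We extend $r$ to a smooth function on $M$ with $r\ge1$. We consider ends which satisfy one of the following conditions.
\begin{itemize}
\item[(R)] $\Ric=0$ outside a compact set. More generally, $g_0$ is Ricci-flat and $\nabla^*\nabla\Ric=\Rm*\Ric$ outside a compact set, where $*$ is a fixed linear combination of contractions.
\item[(M)] $Y$ is minimally immersed in the unit sphere of $\R^N$, and the end of $M$ is a minimal submanifold of $\R^N$ of the form $(t,y)\mapsto e^t(y+u(t,y))$, where $u$ is normal to the cone and $u=o(1)$.
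\end{itemize}
The equation in (R) holds for scalar-flat K\"ahler metrics, and for scalar-flat Bach-flat metrics in dimension four \cite{TV}. Condition (M) holds as soon as one tangent cone at infinity is smooth and has multiplicity one \cite{Si}.

Let $\mathcal T$ be the complexified bundle of all covariant $p$-tensors, of symmetric $p$-tensors, or of $p$-forms. By a \emph{natural Laplace operator} we mean an operator
$$P=\nabla^*\nabla+\mathcal R$$
on $\mathcal T$, where the symmetric endomorphism $\mathcal R$ is a fixed real linear combination of contractions with the curvature tensor. Examples are the Hodge Laplacian $d\delta+\delta d$, the Lichnerowicz Laplacian $\Delta_L$, and the Jacobi operator $\Delta+\mathrm{Scal}$ of a minimal hypersurface. Since $M$ has bounded geometry, $P$ is self-adjoint on $H^2$ and bounded below. We write $R(\lambda)=(P-\lambda^2)^{-1}$ for $0<\arg\lambda<\pi$ and $\lambda^2$ outside the spectrum.

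The stationary theory of conic ends at real energies goes back to Melrose \cite{Me}; for differential forms see \cite{CW} and the references there. Much less is known at complex energies. Continuation to $\Lambda$ is known when the end is exactly Euclidean or exactly conic, where one can separate variables; see \cite{Vo,MS,BY}. Beyond that, the closest result is due to Wunsch and Zworski \cite{WZ}. They assume that a smooth scattering metric is analytic near infinity. They then continue the scalar resolvent to a conic neighbourhood of the positive axis, and prove the bound $O(R^n)$ for the resonances there.

A general Ricci-flat end does not fit into this framework. Its expansion at infinity may contain irrational powers and logarithms of $r$. Even in the ALE case the general expansion is known as an asymptotic series \cite{Ch}, and for a general cone the known rate of convergence is only logarithmic \cite{CM}. The interior analyticity of Einstein metrics \cite{DK} can be expected to give a thin sector, but it does not reach the other sheets. Our main point is that the equation gives all angles.

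\begin{definition}\label{def}
An asymptotically conic manifold is \emph{dilation analytic} if there are a function $s$ and a vector field $X$ on the end, with $Xs=1$, $s-t=o(1)$ and $X-\partial_t=o(1)$, for which the following holds. Let $\Phi_\tau$ be the flow of $X$ and let $\hat g=e^{-2s}g$. For every $T>0$ there is $s_T$ such that the family $\Phi_\tau^*\hat g$, $-T<\tau<T$, of smooth tensors on $\{s>s_T\}$ extends holomorphically to the disc $|\tau|<T$, and $\Phi_\tau^*\hat g-\hat g=o(1)$ uniformly in this disc.
\end{definition}

Since $T$ is arbitrary, the radial variable $e^s$ may be rotated through any angle, provided that its modulus is large enough. In Section 2 we prove the geometric result on which everything else rests.

\begin{theorem}\label{t1}
An asymptotically conic manifold which satisfies {\rm(R)} or {\rm(M)} is dilation analytic.
\end{theorem}

The proof differentiates the equation along the gradient lines of a Green's function. This gives an elliptic system with a small solution on a long cylinder. The system is then solved again along complex contours of small slope, which can rise to any height because the cylinder is long. The Green's function is used as a radial coordinate in \cite{CM}. The differentiated system is a Riemannian relative of the one found by Choquet-Bruhat and Ruggeri \cite{CR} for the harmonic slicing of a spacetime. Proving analyticity by introducing a parameter into the independent variable is an idea familiar from parabolic equations \cite{An}.

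In Section 3 we deduce our main theorem, by a version of the method of complex scaling \cite{AC,Hu,SZ}.

\begin{theorem}\label{t2}
Let $M$ be asymptotically conic and satisfy {\rm(R)} or {\rm(M)}, and let $P$ be a natural Laplace operator. Then
$$R(\lambda):L^2_{\mathrm{comp}}(M,\mathcal T)\to H^2_{\mathrm{loc}}(M,\mathcal T)$$
continues meromorphically to the whole logarithmic cover $\Lambda$. At each pole the singular Laurent coefficients have finite rank.
\end{theorem}

By Stone's formula, the spectrum of $P$ in $(0,\infty)$ is therefore absolutely continuous, apart from a discrete set of eigenvalues of finite multiplicity. For complete Ricci-flat manifolds the existence of a chart as in \eqref{AC} follows from known results, which we recall in the Appendix.

\begin{corollary}\label{cor}
Let $M$ be a complete Ricci-flat manifold with Euclidean volume growth and quadratic curvature decay. Then the resolvents of the Hodge Laplacian in every degree and of the Lichnerowicz Laplacian continue meromorphically to $\Lambda$. In dimension four the curvature assumption can be omitted.
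\end{corollary}

We call the poles \emph{resonances}. The multiplicity $m(\lambda_0)$ is the rank of $\oint R(\lambda)\,\lambda\,d\lambda$, taken over a small circle around $\lambda_0$. In Section 4 we count the resonances, and we continue the scattering matrix.

\begin{theorem}\label{t3}
Under the assumptions of Theorem \ref{t2}, for every $\Theta>0$ there is $C_\Theta$ such that
$$\sum_{1\le|\lambda|\le R,\ |\arg\lambda|\le\Theta}m(\lambda)\le C_\Theta R^n .$$
Suppose also that $P$ satisfies a Hardy inequality $(Pu,u)\ge c\|u/r\|^2$ with $c>0$. Then the sector $|\arg\lambda|\le\Theta$ contains no resonances near $0$. This applies to $\nabla^*\nabla$, hence to functions, and to $1$-forms if $M$ is Ricci-flat.
\end{theorem}

\begin{theorem}\label{t4}
Assume {\rm(R)}, and assume that the left side of \eqref{AC} is $O(r^{-\mu})$ with all derivatives, for some $\mu>1$. For $\lambda>0$ such that $\lambda^2$ is not an eigenvalue, let $E(\lambda)\theta$ be the generalized eigensection with incoming data $\theta\in L^2(Y,\mathcal T)$, and let $S(\lambda)$ be the scattering matrix, so that
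$$(P-\lambda^2)E(\lambda)\theta=0,\qquad E(\lambda)\theta\sim r^{-\frac{n-1}2}\big(e^{-i\lambda r}\theta+e^{i\lambda r}S(\lambda)\theta\big)$$
in the sense of Section \ref{s:S}. Then $E(\lambda):L^2(Y,\mathcal T)\to H^2_{\mathrm{loc}}$ and $S(\lambda)\in\mathcal L(L^2(Y,\mathcal T))$ continue meromorphically to $\Lambda$.
\end{theorem}

Every Ricci-flat ALE space satisfies the assumptions of Theorem \ref{t4} by \cite{BKN}.

\section{Geometry and analytic continuation on the end}

If $Y$ is disconnected, the arguments of this section apply to each component separately. We therefore take $Y$ connected.

\subsection{Elliptic systems on long cylinders}

Let $Z=\R\times Y$ carry the product metric, and denote the first coordinate by $x$. All bundles on $Z$ are pulled back from $Y$, together with their connections. A section is thus a function of $x$ with values in sections over $Y$, and it can be composed with a map $x\mapsto\gamma(x)$. Tensors on $Z$ are treated in this way through their components along $dx$ and $T^*Y$.

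We call an expression in a section $u$ \emph{rational} if it is built from $u$, its derivatives of order at most two, and fixed smooth tensors independent of $x$. The allowed operations are sums, products, contractions, and inversion of endomorphisms that are invertible at $u=0$. Consider a system
\begin{equation}\label{sys}
\partial_xu=A(u)w,\qquad L[u]w=0 .
\end{equation}
Here the bundle map $A(u)$ is rational and involves no derivatives of $u$. The operator $L[u]$ is linear of second order with rational coefficients, and $L[0]$ is elliptic.

\begin{proposition}\label{p:cyl}
Fix an integer $m>n/2+2$. For every $T>0$ there are a compact interval $I\supset[-T,T]$ and $\delta>0$ with the following property. Let $(u,w)$ be a smooth solution of \eqref{sys} on $I\times Y$ with $\|(u,w)\|_{H^m}\le\delta$. Then $x\mapsto u(x,\cdot)$ extends holomorphically from $(-T,T)$ to the disc of radius $T$, with values in smooth sections. For every $j$ there are $k$ and $C$, independent of the solution, such that
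\begin{equation}\label{lin}
\sup_{|\tau|<T}\|u(\tau,\cdot)\|_{C^j(Y)}\le C\|(u,w)\|_{C^k(I\times Y)} .
\end{equation}
\end{proposition}

\begin{proof}
The operator $L[0]$ is elliptic and commutes with translations. Hence
\begin{equation}\label{iso}
L[0]:e^{\eta x}H^m(Z)\to e^{\eta x}H^{m-2}(Z)
\end{equation}
is an isomorphism for all real $\eta$ outside a discrete set \cite{LM}. Fix such an $\eta$. Choose a real function $\varphi\in C_0^\infty(-1,1)$ with $\varphi(0)=1$. For complex $\tau$ with $|\tau|\le2T$, and for large $\ell$, put
$$\gamma_\tau(x)=x+\tau\varphi(x/\ell),\qquad D_\tau=\gamma_\tau'(x)^{-1}\partial_x .$$
Let $L_\tau[u]$ be obtained from $L[u]$ by replacing $\partial_x$ by $D_\tau$ everywhere, including in the derivatives of $u$ which enter the coefficients. The coefficients of $L_\tau[0]-L[0]$ are $O(T/\ell)$ with all derivatives. We fix $\ell$ so large that $|\gamma_\tau'-1|\le\frac12$ and that $L_\tau[0]$ is an isomorphism between the spaces in \eqref{iso}, for all $|\tau|\le2T$. From now on constants may depend on $T$ and $\ell$.

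Let $I=[-\ell-1,\ell+1]$. Choose a cutoff $\chi(x)$, supported in the interior of $I$, with $\chi=1$ on $[-\ell,\ell]$. Then
$$\Gamma_\tau f=\big(L_\tau[0]^{-1}(\chi f)\big)|_{I\times Y}$$
defines a bounded holomorphic family of operators $H^{m-2}(I\times Y)\to H^m(I\times Y)$. If $v$ is supported in $|x|\le\ell$, then $\Gamma_\tau L_\tau[0]v=v$.

Put $\varepsilon=\|(u,w)\|_{H^m}$. On pairs of $H^m$ sections over $I\times Y$ we define a map $(\alpha,v)\mapsto(\tilde\alpha,\tilde v)$ by
\begin{align*}
\tilde v&=-\Gamma_\tau\Big(\big(L_\tau[u+\alpha]-L_\tau[0]\big)(w+v)+L_\tau[0]w\Big),\\
\tilde\alpha(x)&=\int_{-\ell}^x\Big(\gamma_\tau'\,A(u+\alpha)(w+\tilde v)-A(u)w\Big)\,dx' .
\end{align*}
The spaces $H^m$ and $H^{m-2}$ are Banach algebras, so this map is holomorphic in $(\tau,\alpha,v)$ when $u$ and $\alpha$ are small. Consider the ball of radius $\varrho$, with $\varepsilon+\varrho$ small. On it we have
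$$\|\tilde v\|\le C\big(\varepsilon+(\varepsilon+\varrho)^2\big),\qquad\|\tilde\alpha\|\le C(\varepsilon+\|\tilde v\|).$$
The Lipschitz constant of $\tilde v$ is at most $C(\varepsilon+\varrho)$. The same is then true of $\tilde\alpha$, since $w+\tilde v$ is small. Take $\varrho=C_1\varepsilon$ with $C_1$ large, and then take $\delta$ small. The map becomes a contraction of the ball, uniformly in $\tau$. Its fixed point $(\alpha_\tau,v_\tau)$ is the uniform limit of the iterates, and so it is holomorphic in $\tau$.

Now let $\tau$ be real. Then $\gamma_\tau$ is a diffeomorphism of $I$ which is the identity for $|x|\ge\ell$. Since \eqref{sys} does not contain $x$ explicitly, the chain rule gives
$$\partial_x(u\circ\gamma_\tau)=\gamma_\tau'\,A(u\circ\gamma_\tau)(w\circ\gamma_\tau),\qquad L_\tau[u\circ\gamma_\tau](w\circ\gamma_\tau)=0 .$$
The pair $(u\circ\gamma_\tau-u,\;w\circ\gamma_\tau-w)$ is supported in $|x|\le\ell$, so these equations say that it is a fixed point. It lies in the ball if $C_1$ is large enough, and hence it equals $(\alpha_\tau,v_\tau)$. Setting $x=0$ we find
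$$u(\tau,\cdot)=u(0,\cdot)+\alpha_\tau(0,\cdot).$$
The right side is holomorphic in $|\tau|<2T$ with values in $L^2(Y)$, and its norm is at most $C\varepsilon$.

It remains to improve the regularity in $Y$. Expand $u(\tau,\cdot)$ in eigensections of the connection Laplacian on $Y$, with eigenvalues $\mu_i$ and coefficients $c_i(\tau)$. Let $k\ge m$ and $\varepsilon_k=\|(u,w)\|_{C^k}$. Then $|c_i|\le C\varepsilon_k$ on the disc of radius $2T$, and $|c_i|\le C\varepsilon_k(1+\mu_i)^{-k/2}$ on its real diameter. The two constants theorem gives
$$|c_i(\tau)|\le C\varepsilon_k(1+\mu_i)^{-\vartheta k/2},\qquad|\tau|\le T,$$
with an absolute constant $\vartheta>0$. For large $k$, Weyl's law and the Sobolev embedding now give \eqref{lin}.
\end{proof}

\subsection{A harmonic radial function}

\begin{lemma}\label{l:green}
On an asymptotically conic end there is, for large $r$, a positive harmonic function $G$ with $r^{n-2}G-1=o(1)$.
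\end{lemma}

\begin{proof}
Let $a=(n-2)/2$. By \eqref{AC} the function $r^{-a}$ is strictly superharmonic on $\{r\ge r_1\}$ for some $r_1$. Solve the Dirichlet problem on $\{r_1\le r\le R\}$ with boundary values $1$ and $0$, and let $R\to\infty$. This gives a harmonic function with $0<G\le(r/r_1)^{-a}$. Put $m_R=\max_{r=R}G$. The maximum principle gives $G\le m_R(r/R)^{-a}$ for $r\ge R$.

By the Harnack and Schauder estimates, every sequence $R\to\infty$ has a subsequence along which $G(Rr,y)/m_R$ converges smoothly on compact subsets of $(0,\infty)\times Y$. The limit $G_\infty$ is positive and harmonic for $g_0$. It tends to zero as $r\to\infty$, and its maximum on $\{r=1\}$ is $1$. Its mean over $Y$ is therefore a multiple of $r^{2-n}$. Its coefficient along a non-constant eigenfunction of $Y$ is a combination of $r^{\nu}$ and $r^{2-n-\nu}$ with $\nu>0$. By positivity this coefficient is $O(r^{2-n})$ on all of $(0,\infty)$, so it vanishes. Thus $G_\infty=r^{2-n}$ for every subsequence.

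The flux of $\nabla G$ through $\{r=R\}$ does not depend on $R$. By what we have shown it equals $-m_RR^{n-2}\big((n-2)\mathrm{vol}(Y)+o(1)\big)$. Hence $m_RR^{n-2}$ has a positive limit, and we divide $G$ by it.
\end{proof}

Define $s$ by $G=e^{(2-n)s}$, and let $X=\nabla s/|\nabla s|^2$. Then $Xs=1$, $s-t=o(1)$ and $X-\partial_t=o(1)$. We also put
$$\hat g=e^{-2s}g,\qquad f=\tfrac12e^{2s},\qquad q=\frac{|\nabla f|^2}{2f}=|ds|^2_{\hat g},\qquad B=\nabla^2f-qg=e^{2s}\beta .$$
The tensor $B$ vanishes on an exact cone, so $\beta=o(1)$.

\begin{lemma}\label{l:sys}
Let $\omega=2\beta(\hat g^{-1}ds,\cdot)$. Then
\begin{align}
\mathcal L_X\hat g&=2q^{-1}\beta-q^{-2}(\omega\otimes ds+ds\otimes\omega),\label{e1}\\
\Delta_LB&=-n\nabla\omega+(\tr\nabla\omega)\,g+\nabla\Ric*\nabla f.\label{e2}
\end{align}
\end{lemma}

\begin{proof}
Since $G$ is harmonic, $\tr\nabla^2s=(n-2)|\nabla s|^2$, and hence $\tr\nabla^2f=nq$. Differentiating $q=|\nabla f|^2/(2f)$ gives
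$$dq=\frac{\nabla^2f(\nabla f,\cdot)-q\,df}{f}=2B(\nabla s,\cdot)=\omega .$$
We have $X=\nabla f/q$, so
$$\mathcal L_Xg=2q^{-1}\nabla^2f-q^{-2}(\omega\otimes df+df\otimes\omega).$$
This gives \eqref{e1}, because $\nabla^2f=B+qg$ and $df=e^{2s}ds$.

For any function $f$ one has the commutation formula $\Delta_L\nabla^2f=\nabla^2\Delta f+\nabla\Ric*\nabla f$; see \cite[Chapter 2]{CLN}. All our Laplacians are the positive ones, so $\Delta f=-nq$ and $\Delta_L(qg)=(\Delta q)g=-(\tr\nabla\omega)g$. This gives \eqref{e2}.
\end{proof}

\subsection{Dilation analyticity}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume (R). For large $\xi$ the level set $\{s=\xi\}$ is a graph $t=t_\xi(y)$ over $Y$. Define a chart by
$$\Psi_\xi(x,y)=\Phi_x(t_\xi(y),y).$$
In this chart $s=\xi+x$ and $X=\partial_x$. By smooth dependence for ordinary differential equations, $\Psi_\xi$ differs from the translation $(x,y)\mapsto(\xi+x,y)$ by an error which tends to zero in $C^\infty_{\mathrm{loc}}(Z)$ as $\xi\to\infty$. Put
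$$u_\xi=\Psi_\xi^*\hat g-(dx^2+h),\qquad w_\xi=\Psi_\xi^*(\beta,\Ric).$$
Both tend to zero in $C^\infty_{\mathrm{loc}}(Z)$. For the second component of $w_\xi$ we use here that $g_0$ is Ricci-flat.

We claim that $(u_\xi,w_\xi)$ solves a system \eqref{sys} which does not depend on $\xi$. The first equation is \eqref{e1}. The second consists of \eqref{e2} and of
\begin{equation}\label{e3}
e^{2s}\big(\nabla^*\nabla\Ric-\Rm*\Ric\big)=0 .
\end{equation}
These are linear and homogeneous in $(\beta,\Ric)$ if we regard the connection and the curvature of $g=e^{2s}\hat g$ as coefficients. The connection and the curvature tensor of type $(1,3)$ depend only on $\hat g$ and $ds=dx$, and they are rational in $u_\xi$. In every term of \eqref{e2} and \eqref{e3} the powers of $e^{s}$ cancel. Finally, the right side of \eqref{e2} is of first order in $(\beta,\Ric)$. The principal symbol of $L[u]$ is thus the scalar symbol of the Laplacian of $\hat g$. This proves the claim.

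Given $T$, we apply Proposition \ref{p:cyl} with $T+2$. For all large $\xi$ the function $u_\xi$ extends holomorphically in $x$ to the disc of radius $T+2$, and it tends to zero there in every $C^j(Y)$ as $\xi\to\infty$. In the chart $\Psi_\xi$ we have
$$\Phi_\tau^*\hat g=dx^2+h+u_\xi(x+\tau,y).$$
For $|x|<1$ and $|\tau|<T$ the right side is the required extension. Its derivatives in $x$ are controlled by Cauchy's estimates. Extensions obtained from different $\xi$ agree for real $\tau$, and hence for all $\tau$.

Now assume (M), and take $s=t$ and $X=\partial_t$. Multiply the mean curvature vector of the graph by $e^t$ and project it to the normal bundle of the cone. The result is a rational expression $\mathcal M(u)$ which does not contain $t$, and $\mathcal M(u)=0$. Differentiating in $t$ we see that $u$ and $w=\partial_tu$ solve \eqref{sys}, where $A$ is the identity and $L[u]$ is the linearization of $\mathcal M$ at $u$. The operator $L[0]$ is the Jacobi operator of the cone, up to powers of $r$, so it is elliptic. We apply Proposition \ref{p:cyl} to the translates of $u$. Since $\hat g$ is a polynomial in $u$ and its first derivatives, the result follows as before.
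\end{proof}

\section{Spectral theory for manifolds with dilation analytic ends}

In this section we use only that $M$ is dilation analytic. Norms and covariant derivatives refer to $g$.

\subsection{Complex deformations of the Laplacian}

\begin{lemma}\label{l:def}
Let $T,\varepsilon>0$, and let $\Omega\subset M$ be open and relatively compact. There is a function $\psi\in C^\infty(M,[0,1])$, equal to $0$ on $\Omega$ and to $1$ outside a compact set, and there is a holomorphic family of differential operators
$$J_\tau=a_2\nabla^2+a_1\nabla+a_0,\qquad|\tau|<T,$$
with the following properties. We have $J_0=0$ and
\begin{equation}\label{small}
|a_j|\le\varepsilon r^{j-2},\qquad|\nabla a_2|\le\varepsilon r^{-1}.
\end{equation}
For real $\tau$ the map $F_\tau(z)=\Phi_{\tau\psi(z)}(z)$ is a diffeomorphism of $M$, the pull-back $F_\tau^*$ is an isomorphism of $L^2$ and of $H^2$, and
\begin{equation}\label{conj}
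e^{2\tau\psi}F_\tau^*P=(P+J_\tau)F_\tau^* .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_0$ be a smooth function which increases from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. Put $\psi=\psi_0((s-s_1)/\ell)$, extended by zero, where $s_1$ and $\ell$ are large. Then $F_\tau$ is a diffeomorphism for real $\tau\in(-T,T)$. Moreover $F_\tau^*g=e^{2\tau\psi}g_\tau$, where $g_\tau=g$ away from the support of $\psi$, and on this support
$$g_\tau(v,v)=e^{2s}\,(\Phi_\zeta^*\hat g)\big|_{\zeta=\tau\psi}\big(v+\tau\,d\psi(v)X,\;v+\tau\,d\psi(v)X\big).$$
By Definition \ref{def} this formula defines a holomorphic family of complex symmetric tensors for $|\tau|<T$. Let $\varepsilon'>0$ be small. We use Definition \ref{def} with a larger radius, together with Cauchy's estimates in $\zeta$. For $s_1$ and $\ell$ large this gives
$$|\nabla^k(g_\tau-g)|\le\varepsilon'r^{-k}\quad(k=0,1,2),\qquad|\nabla^k(\tau\psi)|\le\varepsilon'r^{-k}\quad(k=1,2).$$
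In particular $\tilde g=e^{2\tau\psi}g_\tau$ is non-degenerate. The formulas for the Levi-Civita connection, the curvature and $P$ therefore make sense for $\tilde g$. They define an operator $P_\tau$ on $\mathcal T$, and we set $J_\tau=e^{2\tau\psi}P_\tau-P$. For real $\tau$, naturality gives $P_\tau F_\tau^*=F_\tau^*P$, which is \eqref{conj}.

The difference $\Sigma$ of the connections of $\tilde g$ and $g$ is a sum of contractions of $g_\tau^{-1}$ with $\nabla g_\tau+2\,d(\tau\psi)\otimes g_\tau$. The factor $e^{2\tau\psi}$ has cancelled, so $|\Sigma|\le C\varepsilon'r^{-1}$ and $|\nabla\Sigma|\le C\varepsilon'r^{-2}$. The curvature tensors of type $(1,3)$ differ by $\nabla\Sigma+\Sigma*\Sigma$. For fixed connection and curvature, each term of $P_\tau$ is homogeneous of degree $-1$ in $\tilde g$. Multiplication by $e^{2\tau\psi}$ thus replaces $\tilde g$ by $g_\tau$ in all contractions. Since $|\Rm|\le Cr^{-2}$, we obtain \eqref{small} with $C\varepsilon'$ in place of $\varepsilon$.

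Finally, for real $\tau$ the metrics $F_\tau^*g$ and $g$ are uniformly equivalent, and $\Sigma$ and $\nabla\Sigma$ are bounded. Hence $F_\tau^*$ is an isomorphism of $L^2$ and of $H^2$.
\end{proof}

\subsection{Continuation of the resolvent}

We let the spectral parameter turn against the deformation. In this way the operator at infinity stays the same for all $\tau$, and no restriction on the angle appears.

\begin{proof}[Proof of Theorem \ref{t2}]
Choose $\kappa_0\ge1$ with $P\ge-\kappa_0^2/2$, and write $R_\kappa=(P+\kappa^2)^{-1}$. The elliptic estimate $\|u\|_{H^2}\le C(\|Pu\|+\|u\|)$ and the spectral theorem give
\begin{equation}\label{Rk}
\|R_\kappa\|_{L^2\to H^2}+\kappa^2\|R_\kappa\|_{L^2\to L^2}\le C,\qquad\kappa\ge\kappa_0 .
\end{equation}
Let $T>0$, and let $\Omega$ be open, connected and relatively compact. Apply Lemma \ref{l:def} with $\varepsilon$ so small that $\|J_\tau R_\kappa\|\le\frac12$ for all $|\tau|<T$ and $\kappa\ge\kappa_0$. Put
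$$V_\tau=e^{2\tau(\psi-1)}-1,\qquad Q(\tau)=P+\kappa^2+J_\tau+\kappa^2V_\tau .$$
The function $V_\tau$ is supported in a fixed compact set. For real $\tau$, equation \eqref{conj} gives
$$Q(\tau)F_\tau^*=e^{2\tau\psi}F_\tau^*(P-\lambda^2),\qquad\lambda=i\kappa e^{-\tau}.$$
On $\Omega$ we have $\psi=0$ and $F_\tau=\mathrm{id}$. So for real $\tau$ near $0$ the restricted resolvent $R_\Omega=1_\Omega R\,1_\Omega$ satisfies
\begin{equation}\label{id}
R_\Omega(i\kappa e^{-\tau})=1_\Omega\,Q(\tau)^{-1}1_\Omega .
\end{equation}

For complex $\tau$ we factorize
\begin{equation}\label{K}
Q(\tau)R_\kappa=(I+J_\tau R_\kappa)(I+K(\tau)),\qquad K(\tau)=(I+J_\tau R_\kappa)^{-1}\kappa^2V_\tau R_\kappa .
\end{equation}
The family $K(\tau)$ is holomorphic in $|\tau|<T$. It is compact by Rellich's theorem, and $K(0)=0$. By the analytic Fredholm theorem,
\begin{equation}\label{Qinv}
Q(\tau)^{-1}=R_\kappa(I+K(\tau))^{-1}(I+J_\tau R_\kappa)^{-1}
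\end{equation}
is a meromorphic family $L^2\to H^2$ with poles of finite rank. Thus \eqref{id} continues $R_\Omega$ to the set $\{i\kappa e^{-\tau}:|\tau|<T\}\subset\Lambda$. As $T\to\infty$ these sets exhaust $\Lambda$.

It remains to show that the poles and their ranks do not depend on $\Omega$. Two identities persist under continuation. First, $(P-\lambda^2)R_\Omega(\lambda)=I$ on $\Omega$. Second, $R_\Omega(\lambda)$ equals its transpose for the bilinear $L^2$ pairing. Near a pole $\lambda_0$ write $R_\Omega=\sum_kA_k(\lambda^2-\lambda_0^2)^k$. Then $(P-\lambda_0^2)A_k=A_{k-1}$ for $k<0$. The range of such an $A_k$ is therefore annihilated by a power of $P-\lambda_0^2$.

The principal symbol of $P$ is scalar, so Aronszajn's unique continuation theorem \cite{Ar} applies. Used repeatedly, it shows that restriction to any non-empty open set $\Omega'\subset\Omega$ is injective on this range. By symmetry we conclude that $1_{\Omega'}A_k1_{\Omega'}$ has the same rank as $A_k$. Hence the poles, their orders and the ranks of the singular coefficients are independent of $\Omega$. In particular $m(\lambda_0)=\operatorname{rank}A_{-1}$.
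\end{proof}

\section{Resonances and the scattering matrix}

\subsection{The distribution of resonances}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix $T=2(\Theta+3)$ and keep the notation of the last proof. Constants may depend on $T$ and $\psi$, but not on $\kappa\ge\kappa_0$. The restriction map from $H^2$ to $L^2$ of a compact set has singular values $O(j^{-2/n})$. By \eqref{Rk} and \eqref{K} the singular values of $K(\tau)$ therefore satisfy
$$s_j(K(\tau))\le C\min(1,\kappa^2j^{-2/n}),\qquad\text{and so}\qquad\sum_js_j(K(\tau))^n\le C\kappa^n .$$
The Fredholm determinant $d(\tau)=\det(I-(-K(\tau))^n)$ is thus holomorphic in $|\tau|<T$, with $d(0)=1$ and $|d(\tau)|\le e^{C\kappa^n}$. By Jensen's formula it has at most $C\kappa^n$ zeros in $|\tau|\le T/2$.

Suppose that $d$ vanishes to order $k$ at $\tau_0$. The factorization theorem of Gohberg and Sigal \cite[Appendix C]{DZ} shows that, near $\tau_0$,
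$$\big(I-(-K(\tau))^n\big)^{-1}=U_1(\tau)\Big(\Pi_0+\sum_{i\ge1}(\tau-\tau_0)^{-k_i}\Pi_i\Big)U_2(\tau).$$
Here $U_1$ and $U_2$ are holomorphic, the $\Pi_i$ are projections which have rank one for $i\ge1$, and $\sum k_i=k$. If this is multiplied on both sides by holomorphic families, the residue of the product has rank at most $k$. Now
$$(I+K)^{-1}=\sum_{j=0}^{n-1}(-K)^j\big(I-(-K)^n\big)^{-1},$$
so \eqref{id} and \eqref{Qinv} give $m(i\kappa e^{-\tau_0})\le k$. The image of the disc $|\tau|\le T/2$ contains the set $\{\kappa\le|\lambda|\le2\kappa,\ |\arg\lambda|\le\Theta\}$. Summing over $\kappa=2^j\kappa_0$ proves the first statement.

Now assume the Hardy inequality. Since $|\mathcal R|\le Cr^{-2}$, it implies
$$\|\nabla u\|^2+\|u/r\|^2\le C(Pu,u).$$
An integration by parts and \eqref{small} give $|(J_\tau u,u)|\le C\varepsilon(Pu,u)$. We choose $\varepsilon$ with $C\varepsilon\le\frac14$, and this fixes $\psi$. Since $V_\tau$ has compact support, there is $\kappa_1>0$ such that $\kappa^2|(V_\tau u,u)|\le\frac14(Pu,u)$ for $0<\kappa\le\kappa_1$. For such $\kappa$ the operators
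$$Q_b=P+\kappa^2+b(J_\tau+\kappa^2V_\tau),\qquad0\le b\le1,$$
satisfy $\operatorname{Re}(Q_bu,u)\ge\kappa^2\|u\|^2$. For small $\varepsilon$ the elliptic estimate then gives $\|u\|_{H^2}\le C_\kappa\|Q_bu\|$. By the method of continuity $Q(\tau)=Q_1$ is invertible for all $|\tau|<T$. Formula \eqref{id} remains valid because $P\ge0$. Hence there are no resonances with $|\lambda|\le\kappa_1$ and $|\arg\lambda|\le\Theta$.

For $P=\nabla^*\nabla$, Kato's inequality reduces the Hardy inequality to the case of functions. It holds for functions supported near infinity, because there $\Delta r^{-a}\ge cr^{-a-2}$ with $a=(n-2)/2$. If it failed on $M$, a compactness argument would produce a non-zero constant in $rL^2$, which is impossible. On a Ricci-flat manifold the Hodge Laplacian on $1$-forms equals $\nabla^*\nabla$.
\end{proof}

\subsection{Generalized eigenforms and the scattering matrix}\label{s:S}

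We now make the assumptions of Theorem \ref{t4}. We first adapt the chart to the flow of $X$.

\begin{lemma}\label{l:sr}
After decreasing $\mu$ to a number in $(1,2)$ and changing the chart, we have $s=t$ and $X=\partial_t$, and for every $T$
$$\Phi_\tau^*\hat g-\hat g_0=O(r^{-\mu})$$
with all derivatives, uniformly for $|\tau|<T$. The coordinates $(t,y)$ change by $O(r^{-\mu})$, apart from a translation of $\R^n$ when $Y$ is the unit sphere.
\end{lemma}

\begin{proof}
We have $\Delta_{g_0}G=O(r^{-n-\mu})$. The usual expansion on a cone \cite{LM} shows that, up to an error $O(r^{2-n-\mu'})$ with any $\mu'<\mu$, the function $G-r^{2-n}$ is a finite sum of terms $r^{2-n-\nu}\phi(y)$. Here $\nu>0$ and $\Delta_h\phi=\nu(\nu+n-2)\phi$. The metric $h$ is Einstein with constant $n-2$. By the theorem of Lichnerowicz and Obata, $\nu\ge1$, with equality only for the unit sphere. In that case a translation removes the term with $\nu=1$.

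After decreasing $\mu$ we therefore have $s-t=O(r^{-\mu})$ and $X-\partial_t=O(r^{-\mu})$. Each flow line of $X$ then converges to a point of $Y$ at this rate. We use this point, together with $s$, as new coordinates. Now the charts $\Psi_\xi$ are translations and $(u_\xi,w_\xi)=O(e^{-\mu\xi})$. The claim follows from the linear bound \eqref{lin}.
\end{proof}

Fix $\sigma$ with $\frac12<\sigma<\frac\mu2$, and write $L^2_\sigma=r^{-\sigma}L^2$ and $H^k_{-\sigma}=r^\sigma H^k$. Let $\mathcal B\supset L^2_\sigma$ be the Agmon--H\"ormander space, whose dual has the norm
$$\|v\|_{\mathcal B^*}=\sup_{R\ge1}R^{-1/2}\|v\|_{L^2(r\le R)} .$$
Let $\lambda>0$, with $\lambda^2$ not an eigenvalue. The limiting absorption principle in the Appendix provides the boundary value $R(\lambda):L^2_\sigma\to H^2_{-\sigma}$, which is also bounded from $\mathcal B$ to $\mathcal B^*$.

On the end we identify the fibres of $\mathcal T$ along each ray by parallel transport for $g_0$. The operator $P_0$ of the cone is then $-\partial_r^2-(n-1)r^{-1}\partial_r+r^{-2}P_Y$, with a differential operator $P_Y$ on $Y$. The coefficients of $P-P_0$ are $O(r^{-\mu})$.

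Let $v\in\mathcal B^*\cap H^2_{-\sigma}$ with $(P-\lambda^2)v\in L^2_\sigma$, and let $\theta'\in C^\infty(Y,\mathcal T)$. The function $\phi(r)=r^{(n-1)/2}(v(r,\cdot),\theta')_Y$ satisfies $\phi''+\lambda^2\phi\in L^1(dr)$ near infinity. Therefore
\begin{equation}\label{amp}
r^{\frac{n-1}2}(v(r,\cdot),\theta')_Y=e^{i\lambda r}([v]_+,\theta')_Y+e^{-i\lambda r}([v]_-,\theta')_Y+o(1).
\end{equation}
Averaging the squared modulus in $r$ shows that the amplitudes $[v]_\pm$ lie in $L^2(Y,\mathcal T)$, with norm at most $C\|v\|_{\mathcal B^*}$. If $v=R(\lambda)f$, then $[v]_-=0$. Indeed, the identity
$$(\phi'-i\lambda\phi)(r)=-\int_r^\infty e^{i\lambda(r'-r)}(\phi''+\lambda^2\phi)(r')\,dr'$$
holds for $\operatorname{Im}\lambda>0$ and passes to the limit.

For smooth $\theta$ let $U(\lambda)\theta=\chi r^{-(n-1)/2}e^{-i\lambda r}\theta$, where the cutoff $\chi$ is supported in the end and equals $1$ near infinity. Then $(P-\lambda^2)U(\lambda)\theta\in L^2_\sigma$, and we define
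$$E(\lambda)\theta=U(\lambda)\theta-R(\lambda)(P-\lambda^2)U(\lambda)\theta,\qquad S(\lambda)\theta=[E(\lambda)\theta]_+ .$$
Thus $(P-\lambda^2)E(\lambda)\theta=0$ and $[E(\lambda)\theta]_-=\theta$. The expansion in Theorem \ref{t4} is meant in the sense of \eqref{amp}.

Both operators extend to $L^2(Y,\mathcal T)$. To see this, let $f\in C_0^\infty$ and $v=R(\lambda)^*f$. Let $\chi_R=\chi_0(r/R)$, where $\chi_0\in C_0^\infty(\R)$ equals $1$ near $0$. Green's formula gives
$$|(E(\lambda)\theta,f)|=\lim_{R\to\infty}\big|([P,\chi_R]U(\lambda)\theta,v)\big|\le C\|\theta\|_{L^2}\|v\|_{\mathcal B^*}\le C\|\theta\|_{L^2}\|f\|_{\mathcal B}.$$
So $E(\lambda)$ is bounded into $\mathcal B^*$. By ellipticity it is bounded into $H^2_{-\sigma}$, and $S(\lambda)$ is bounded on $L^2(Y,\mathcal T)$.

\begin{proof}[Proof of Theorem \ref{t4}]
Fix $\lambda_0>0$ such that $\lambda_0^2$ is not an eigenvalue. Given $T$ and $\Omega$, apply Lemma \ref{l:def} and put
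$$W_\tau=J_\tau-\lambda_0^2V_\tau,\qquad\tilde Q(\tau)=P-\lambda_0^2+W_\tau .$$
By Lemma \ref{l:sr} the coefficients of $W_\tau$ are $O(r^{-\mu})$. Hence $W_\tau:H^2_{-\sigma}\to L^2_\sigma$ is a holomorphic family, and $W_0=0$. With $\kappa=\kappa_0$ the resolvent identity gives
$$W_\tau R(\lambda_0)=J_\tau R_\kappa-\lambda_0^2V_\tau R_\kappa+(\kappa^2+\lambda_0^2)W_\tau R_\kappa R(\lambda_0).$$
The operator $R_\kappa$ gains two derivatives in polynomially weighted spaces. For small $\varepsilon$ the first term therefore has norm at most $\frac12$ on $L^2_\sigma$. The second term is compact. The third is compact because $R_\kappa R(\lambda_0)$ maps into $H^4_{-\sigma}$ and $2\sigma<\mu$. By the analytic Fredholm theorem,
$$\tilde R(\tau)=R(\lambda_0)\big(I+W_\tau R(\lambda_0)\big)^{-1}$$
is meromorphic in $|\tau|<T$. Away from its poles, $I-\tilde R(\tau)\tilde Q(\tau)$ annihilates $R(\lambda_0)L^2_\sigma$, a space which contains $C_0^\infty$.

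Let $\tau$ be real and put $\lambda=\lambda_0e^{-\tau}$. We exclude the discrete set of $\tau$ for which $\lambda^2$ is an eigenvalue or $I+W_\tau R(\lambda_0)$ is not invertible. By \eqref{conj},
$$\tilde Q(\tau)F_\tau^*=e^{2\tau\psi}F_\tau^*(P-\lambda^2),\qquad F_\tau^*R(\lambda)=\tilde R(\tau)e^{2\tau\psi}F_\tau^* .$$
The second identity follows from the first when $\lambda_0$ is moved slightly into the upper half plane, and then by passing to the limit.

Near infinity $F_\tau$ is the dilation $r\mapsto e^\tau r$. With $c_\tau=e^{(p-\frac{n-1}2)\tau}$, the section $F_\tau^*U(\lambda)\theta-c_\tau U(\lambda_0)\theta$ therefore has compact support. It follows that $F_\tau^*U(\lambda)\theta-c_\tau E(\lambda_0)\theta\in R(\lambda_0)L^2_\sigma$, and so
$$F_\tau^*E(\lambda)\theta=\big(I-\tilde R(\tau)\tilde Q(\tau)\big)F_\tau^*U(\lambda)\theta=c_\tau\big(I-\tilde R(\tau)W_\tau\big)E(\lambda_0)\theta .$$
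On $\Omega$ the left side is $E(\lambda)\theta$, while the right side is meromorphic in $|\tau|<T$. This continues $E(\lambda)$.

By \eqref{amp}, the pull-back $F_\tau^*$ changes the frequency from $\lambda$ to $\lambda_0$ and multiplies both amplitudes by $c_\tau$. Comparing outgoing amplitudes we obtain
$$S(\lambda_0e^{-\tau})\theta=S(\lambda_0)\theta-\Big[R(\lambda_0)\big(I+W_\tau R(\lambda_0)\big)^{-1}W_\tau E(\lambda_0)\theta\Big]_+ .$$
The map $f\mapsto[R(\lambda_0)f]_+$ is bounded from $L^2_\sigma$ to $L^2(Y,\mathcal T)$. The right side is thus a meromorphic family of bounded operators in $|\tau|<T$. Since $T$ and $\Omega$ are arbitrary, the theorem follows.
\end{proof}

\section{Outlook}

We have not determined the structure of the resolvent at $\lambda=0$. For exact cones it is described by the Hahn-meromorphic functions of \cite{MS}, but such expansions cannot be expected when no rate of convergence is assumed. Without a Hardy inequality we do not know whether resonances can accumulate at zero within a sector. For the Hodge Laplacian this question is tied to the $L^2$ harmonic forms studied in \cite{HHM}.

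Our results also leave out the collapsed Ricci-flat ends, such as those of ALF or ALH$^*$ instantons. The latter contain a circle which shrinks at a polynomial rate, as in a generalized cusp. The metric is then not close to a cone in the sense of \eqref{AC}, so Proposition \ref{p:cyl} does not apply directly, and it is not clear which angles can be reached.

\section{Appendix}

\subsection{Charts at infinity}

We deduce Corollary \ref{cor} from Theorem \ref{t2}. Let $M$ be complete and Ricci-flat, with Euclidean volume growth and $|\Rm|\le C\,d(o,\cdot)^{-2}$ for a base point $o$. Its tangent cones at infinity are metric cones \cite{CC}. The curvature and volume bounds imply that they are smooth away from the vertex, and that the convergence is smooth there. By \cite{CM} they are all isometric to one cone over a closed manifold $(Y,h)$.

The passage to a single chart is standard; we follow \cite[Lemma 3.1]{SuZ}. For large $j$ there are embeddings $\phi_j$ of $[j-2,j+2]\times Y$ which parametrize the corresponding annuli of $M$, such that
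$$e^{-2t}\phi_j^*g-\hat g_0\to0\ \text{ in }C^\infty,\qquad\log d(o,\phi_j)-t\to0 .$$
After translation in $t$, every subsequential limit of the transition maps $\phi_j^{-1}\phi_{j+1}$ is an isometry of conic annuli which preserves $r$. It is therefore induced by an isometry of $Y$. We compose the $\phi_j$ successively with isometries of $Y$, so that the transition maps tend to the identity in $C^\infty$. Interpolating between consecutive maps along $\hat g_0$-geodesics gives a chart satisfying \eqref{AC}.

In dimension four, a complete Ricci-flat manifold with Euclidean volume growth is ALE by \cite{CN}, so the curvature assumption holds automatically.

\subsection{The limiting absorption principle}

In the setting of Section \ref{s:S}, extend $r\partial_r$ to a smooth vector field $\tilde X$ on $M$, and let $\mathcal A=-i(\nabla_{\tilde X}+\frac12\operatorname{div}\tilde X)$. The unitary group generated by $\mathcal A$ preserves $H^2$. We have $\nabla\tilde X\to\mathrm{Id}$ at infinity, $|\nabla^k\tilde X|=O(r^{1-k})$ and $|\nabla^k\Rm|=O(r^{-2-k})$. It follows that $i[P,\mathcal A]-2P$ is a second order operator whose coefficients tend to zero at infinity, and that $[[P,\mathcal A],\mathcal A]$ is a second order operator with bounded coefficients. Thus Mourre's estimate holds on every compact interval in $(0,\infty)$.

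Mourre's theorem, in the form given in \cite{JP} and \cite[Chapter 7]{ABG}, now yields the following. Let $\lambda>0$, with $\lambda^2$ not an eigenvalue, and let $\sigma>\frac12$. As $\lambda'\to\lambda$ from the upper half plane, $R(\lambda')$ converges in the norm of $\mathcal L(L^2_\sigma,H^2_{-\sigma})$. The limit and its adjoint are bounded from $\mathcal B$ to $\mathcal B^*$.

\end{document}
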